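\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\sse}{\stackrel{\mathrm{s}}{\sim}}
\newcommand{\Sto}{\v{S}\v{t}ov\'{\i}\v{c}ek}

\title{Abstract tilting theory via a single cofiber square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Groth and \Sto{} proved that two finite oriented trees with at most one
branching point have pseudo-naturally equivalent representations in all
stable derivators if and only if their underlying graphs are isomorphic. We
give a short proof of both implications. Every equivalence that we need is
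read off from one cofiber square, and the converse follows by expanding a
determinant.

As applications we recover the corresponding equivalences for the commutative
square and for reorientations of arbitrary finite trees.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Bernstein, Gelfand, and Ponomarev \cite{BGP} compared the representations of
different orientations of a tree by means of \emph{reflection functors}, and
Happel \cite{Hap87} showed that over a field these functors induce
equivalences of derived categories. Groth and \Sto{} \cite{GS} found that the
field can be replaced by any stable homotopy theory. They call two small
categories $A$ and $A'$ \emph{strongly stably equivalent} if there are
equivalences
\[
\D^A\simeq\D^{A'}
\]
for all stable derivators $\D$, pseudo-natural with respect to exact
morphisms. Their main theorem \cite[\S\S6--7]{GS} says that \emph{two finite
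trees with at most one branching point are strongly stably equivalent if and
only if they differ by a reorientation of edges}. This covers all Dynkin
quivers. Our purpose is to give a simpler proof of this theorem
(Theorem~\ref{thm:main}), for the same class of derivators and with the same
naturality.

The original proof glues a grid of squares onto a branch of the tree. It then
identifies the images of two chains of Kan extensions, square by square, using
Franke's detection lemma and a comparison of slice categories. The converse is
deduced from Happel's description of Auslander--Reiten quivers. The sequels
\cite{GStree,GSacyclic} reach more general shapes by longer arguments, based
on invertible cubes and homotopical epimorphisms. The shortest treatment known
to us is due to Dyckerhoff, Jasso, and Walde \cite{DJW}; see also S\'anchez
\cite{San}. They present each shape as a pushout of $\infty$-categories, using
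the theory of lax colimits, so that its representations form a pullback. This
argument concerns stable $\infty$-categories. It does not carry over to
derivators, whose values do not turn pushouts into pullbacks.

The operation on shapes that we use is Ladkani's \emph{flip-flop}
\cite{Lad,Ladtilt}, which exchanges the two mapping cylinders of a monotone
map $f\colon A\to C$. It yields equivalences for derived categories of abelian
categories \cite[Corollary~1.3]{Lad} and for stable $\infty$-categories
\cite[\S2.2]{DJW}, in both cases by trading a morphism for its fiber. We take
this idea from those papers, and from \cite{GS} we take the strategy of
comparing two shapes inside a larger one.

What seems to be new is the proof of the flip-flop for derivators
(Theorem~\ref{thm:flip}). We place $A$ between \emph{two} copies of $C$. A
diagram on either cylinder then amounts to a cofiber square on the resulting
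poset in which some objects vanish and some maps are invertible, and these
conditions are self-dual. No gluing theorem, detection lemma, or cofinality
argument is needed, and no Kan extension has to be computed. The classification
follows by applying the flip-flop to constant maps. For the converse we
replace Auslander--Reiten theory by the Coxeter polynomial. That this
polynomial separates the trees in question is a reformulation of a theorem of
Lepovi\'c and Gutman \cite{LG}, for which we include a short proof.

The paper is organized as follows. In \S\ref{sec:review} we list the basic
facts about derivators that we use, and in \S\ref{sec:pointwise} we make two
formal observations. In \S\ref{sec:cyl} we treat mapping cylinders, and in
\S\ref{sec:stars} we prove the main theorem. In \S\ref{sec:trees}, which is
not needed for that proof, we extend the method to trees with several
branching points.

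\section{Review of stable derivators}\label{sec:review}

This section fixes notation; our conventions are those of \cite{GPS,GS}. A
\textbf{derivator} $\D$ is a $2$-functor which assigns a category $\D(A)$ to
each small category $A$ and a restriction functor
$u^\ast\colon\D(B)\to\D(A)$ to each $u\colon A\to B$. We write $X_a$ for the
value of $X\in\D(A)$ at $a\in A$. The axioms require that $\D$ sends
coproducts to products (Der1), that isomorphisms are detected on values
(Der2), that $u^\ast$ has a left adjoint $u_!$ and a right adjoint $u_\ast$
(Der3), and that these Kan extensions are given by the usual pointwise
formulas (Der4). The \textbf{shift} $\D^B=\D(B\times-)$ and the
\textbf{opposite} $\D\op\colon A\mapsto\D(A\op)\op$ are again derivators.

A derivator is \textbf{stable} if it has a zero object and its cartesian and
cocartesian squares are the same; such squares are called
\textbf{bicartesian}. We do not assume derivators to be strong. A morphism of
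stable derivators is \textbf{exact} if it preserves zero objects and
bicartesian squares.

\begin{defn}[\cite{GS}]
Small categories $A$ and $A'$ are \textbf{strongly stably equivalent}, written
$A\sse A'$, if $\D\mapsto\D^A$ and $\D\mapsto\D^{A'}$ are pseudo-naturally
equivalent as $2$-functors from stable derivators, exact morphisms, and
transformations to derivators.
\end{defn}

All shapes that we compare are posets, and subsets carry the induced order. A
\textbf{sieve} is a downward closed subset. We use the following elementary
facts from \cite{Gro}, and their duals, for a stable derivator $\D$.
\begin{itemize}
\item[(F1)] If $u\colon A\to B$ is fully faithful, then so is $u_\ast$. Hence
$u^\ast$ is an equivalence from the essential image of $u_\ast$ to $\D(A)$
\cite[Proposition~1.20]{Gro}.
\item[(F2)] If $u$ is the inclusion of a sieve, this image consists of the
diagrams which vanish outside $A$ \cite[Proposition~1.23]{Gro}.
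\item[(F3)] A square in $\D^B$ is (co)cartesian if and only if it is so at
each $b\in B$ \cite[Corollary~2.6]{Gro}. Thus $\D^B$ is stable, and
restriction morphisms and shifts of exact morphisms are exact.
\item[(F4)] An edge of a bicartesian square is invertible if and only if the
opposite edge is \cite[Proposition~3.12]{Gro}.
\end{itemize}

Let $[1]=(0<1)$ and $\square=[1]\times[1]$. A \textbf{cofiber square} is a
bicartesian square of the form
\begin{equation}\label{eq:cof}
\vcenter{\xymatrix@-.6pc{W\ar[r]\ar[d]&U\ar[d]\\ 0\ar[r]&V.}}
\end{equation}
By (F1) and the dual of (F2), restriction to the edge $U\to V$ is an
equivalence from the category of cofiber squares to $\D([1])$.

\section{Diagrams defined by pointwise conditions}\label{sec:pointwise}

In this section we record two formal observations. The first says that nothing
changes if a diagram is padded with zeros and isomorphisms.

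\begin{lem}\label{lem:pad}
Let $\D$ be a stable derivator, $N$ a sieve in a poset $K$, and
$S\subseteq N$. Suppose that for each $x\in N$ the set
$\{s\in S\mid s\le x\}$ has a greatest element $r(x)$. Then restriction
identifies $\D(S)$, up to equivalence, with the full subcategory of those
$X\in\D(K)$ which vanish outside $N$ and for which $X_{r(x)}\to X_x$ is
invertible for all $x\in N$.
\end{lem}

\begin{proof}
By (F1) and (F2) we may assume $N=K$. Let $i\colon S\to K$ be the inclusion.
The map $r$ is monotone, $ri=\mathrm{id}$, and $ir\le\mathrm{id}$. So $r^\ast$
takes values in the subcategory, $i^\ast r^\ast=\mathrm{id}$, and there is a
natural map $r^\ast i^\ast X\to X$ with components $X_{r(x)}\to X_x$. By
(Der2) it is invertible for $X$ in the subcategory.
\end{proof}

The second observation takes care of pseudo-naturality.

\begin{lem}\label{lem:span}
Let $u\colon P\to K$ and $u'\colon P'\to K$ be functors between small
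categories. Suppose that for each stable derivator $\D$ we have a full
subcategory $\E(\D)\subseteq\D(K)$, that exact morphisms preserve these
subcategories, and that
\[
\D(P)\xleftarrow{\;u^\ast\;}\E(\D)\xrightarrow{\;u'^\ast\;}\D(P')
\]
are equivalences of categories. Then $P\sse P'$.
\end{lem}

\begin{proof}
By (F3), $J\mapsto\E(\D^J)$ is a full subprederivator of $\D^K$ which is
$2$-functorial in $\D$. Its restriction morphisms to $\D^P$ and $\D^{P'}$ are
pseudo-natural in $\D$, and they are equivalences at each $J$ by the
hypothesis for $\D^J$. A pseudo-natural transformation whose components are
equivalences has a pseudo-natural quasi-inverse. Using this first in the
variable $J$ and then in the variable $\D$, we obtain the pseudo-natural
equivalence $u'^\ast(u^\ast)^{-1}$.
\end{proof}

\section{Abstract tilting theory for mapping cylinders}\label{sec:cyl}

In this section we construct the equivalence on which everything else rests.
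Let $f\colon A\to C$ be a monotone map of posets. Its \textbf{mapping
cylinders} $P^+_f$ and $P^-_f$ are the posets obtained from the disjoint union
$A\sqcup C$ by adding the relations
\[
c\le a\iff c\le f(a)\quad\text{in }P^+_f,
\qquad\qquad
a\le c\iff f(a)\le c\quad\text{in }P^-_f.
\]

Both are contained in a poset $B=L\sqcup A\sqcup H$ with three layers. The low
layer $L$ and the high layer $H$ are copies of $C$, and $A$ is the middle
layer. Let $p\colon B\to C$ be $f$ on $A$ and the identity on $L$ and $H$.
Each layer keeps its order, and for $x,y$ in different layers we put $x\le y$
if $x$ lies in a lower layer than $y$ and $p(x)\le p(y)$. We write
$\ell(c)\in L$ for the low copy of $c\in C$, so that
\begin{equation}\label{eq:adj}
\ell(c)\le x\iff c\le p(x)\qquad(c\in C,\ x\in B).
\end{equation}

As motivation, think of a diagram on $P^+_f$ as a diagram $X$ on $C$ with a
map $f^\ast X\to Y$. The fiber $F\to f^\ast X$ should define a diagram on
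$P^-_f$. All of these data fit into one cofiber square \eqref{eq:cof} of
diagrams on $B$, with the following values.
\[
\begin{array}{c|ccc}
 & L & A & H\\ \hline
W & 0 & F & X\\
U & X & f^\ast X & X\\
V & X & Y & 0
\end{array}
\]
The proof consists in taking this table as a definition.

\begin{thm}\label{thm:flip}
For every monotone map $f\colon A\to C$ we have $P^+_f\sse P^-_f$.
\end{thm}

\begin{proof}
For a stable derivator $\D$, let $\E(\D)\subseteq\D(B\times\square)$ be the
full subcategory of cofiber squares \eqref{eq:cof} in $\D^B$ such that
\begin{itemize}
\item[(a)] $U_x\to U_y$ is invertible whenever $x\le y$ and $p(x)=p(y)$,
\item[(b)] $W$ vanishes on $L$, and
\item[(c)] $V$ vanishes on $H$.
\end{itemize}
Exact morphisms preserve these subcategories. We embed $P^+_f$ in
$B\times\square$ as the layer $L$ of the corner $U$ together with the layer
$A$ of the corner $V$. We embed $P^-_f$ as the layer $A$ of $W$ together with
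the layer $H$ of $U$. By Lemma~\ref{lem:span} it suffices to show that both
restrictions $\E(\D)\to\D(P^\pm_f)$ are equivalences. Passing to $\D\op$ and
$f\op$ exchanges $L$ with $H$ and $W$ with $V$. It thus preserves (a),
exchanges (b) with (c), and exchanges the two embeddings. So we need only
consider $P^+_f$.

By (F3) and (F4), condition (b) is equivalent to
\begin{itemize}
\item[(b$'$)] $U_x\to V_x$ is invertible for all $x\in L$.
\end{itemize}
Restriction to the edge $U\to V$ is therefore an equivalence from $\E(\D)$ to
the full subcategory of $\D(B\times[1])$ defined by (a), (b$'$), and (c). We
apply Lemma~\ref{lem:pad} to
\[
K=B\times[1],\qquad N=K\setminus(H\times\{1\}),\qquad
S=(L\times\{0\})\cup(A\times\{1\})=P^+_f.
\]
Clearly $N$ is a sieve. The required greatest elements are
\[
r(x,0)=(\ell p(x),0)\ \ (x\in B),\qquad
r(x,1)=\begin{cases}(x,0)&(x\in L),\\ (x,1)&(x\in A).\end{cases}
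\]
This follows from \eqref{eq:adj}, because no element of $A\times\{1\}$ lies
below an element of $B\times\{0\}$ or $L\times\{1\}$. The conditions in
Lemma~\ref{lem:pad} are thus (c), (b$'$), and the invertibility of
$U_{\ell p(x)}\to U_x$ for all $x\in B$. The last condition is equivalent to
(a), by two-out-of-three applied to $\ell p(x)\le x\le y$. Hence restriction
to $P^+_f$ is an equivalence.
\end{proof}

\section{Abstract tilting theory for trees with at most one branching point}
\label{sec:stars}

We now prove the main theorem. A \textbf{tree} is a finite quiver whose
underlying graph is connected and has no cycles. We identify it with the
category that it generates, which is a poset. A \textbf{star} is a tree with
at most one \textbf{branching point}, that is, vertex of valence at least
three. Its \textbf{center} is the branching point if there is one, and a
chosen end vertex otherwise. The paths from the center to the other end
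vertices are its \textbf{arms}.

\begin{lem}\label{lem:arms}
Any two orientations of a star are strongly stably equivalent.
\end{lem}

\begin{proof}
Number the edges of one arm $e_1,\dots,e_l$, starting at the outer end.
Suppose that $e_1,\dots,e_m$ point in the same direction along the arm. Then
the $m$ outermost vertices form a chain $A=(a_1<\dots<a_m)$. Let $C$ be the
rest of the star, let $c\in C$ be the inner end of $e_m$, and let
$f\colon A\to C$ be constant with value $c$. The cylinders $P_f^+$ and $P_f^-$
arise from $C$ by attaching
\[
c\to a_1\to\dots\to a_m\qquad\text{and}\qquad a_1\to\dots\to a_m\to c,
\]
respectively. One of them is the given star, and the other is isomorphic to
the star with $e_1,\dots,e_m$ reversed. So Theorem~\ref{thm:flip} allows us to
reverse these $m$ edges together.

For $m=1,\dots,l-1$ in turn, we do so if they disagree with $e_{m+1}$. We then
do so for $m=l$ if the arm points towards the center. After treating each arm
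in this way, all edges point away from the center.
\end{proof}

For the converse we use a classical invariant. Given a disjoint union of trees
$Q$, let $E_Q$ be the matrix indexed by the vertices with $1$ on the diagonal,
$-1$ at $(x,y)$ for each arrow $x\to y$, and $0$ elsewhere. The
\textbf{Coxeter polynomial} of $Q$ is
\[
\Phi_Q(t)=\det(E_Q+tE_Q^{\mathsf T}).
\]

\begin{lem}\label{lem:invariant}
Strongly stably equivalent trees $Q$ and $Q'$ satisfy $\Phi_Q=\Phi_{Q'}$.
\end{lem}

\begin{proof}
The derivator of complexes over $k=\mathbb F_2$ gives a triangle equivalence
$D(kQ)\simeq D(kQ')$ \cite[Proposition~4.18]{Gro}, which is $k$-linear because
it is additive. It preserves compact objects, that is, perfect complexes
\cite[Proposition~6.3]{Ric}. Hence it induces an isomorphism of their
Grothendieck groups which respects the Euler forms
$\sum_i(-1)^i\dim\operatorname{Hom}(X,\Sigma^iY)$. The simple representations
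$S_x$ form a basis of the Grothendieck group \cite[\S III.1]{Hap88}. In this
basis the form has matrix $E_Q$, since
$\dim\operatorname{Ext}^1(S_x,S_y)$ counts the arrows $x\to y$ and higher
extensions vanish. Thus $E_Q=G^{\mathsf T}E_{Q'}G$ with $\det G=\pm1$.
\end{proof}

The next lemma is equivalent to the main result of \cite{LG}, which is stated
there for characteristic polynomials of graphs.

\begin{lem}\label{lem:separate}
The underlying graph of a star $Q$ is determined among stars by $\Phi_Q$.
\end{lem}

\begin{proof}
For a graph without cycles, the permutations contributing to the determinant
are the products of disjoint transpositions along edges. Each transposition
contributes $-t$, and each fixed vertex contributes $1+t$. So the degree of
$\Phi$ is the number of vertices, $\Phi$ is multiplicative on disjoint unions,
and for each vertex $o$
\[
\Phi_Q=(1+t)\,\Phi_{Q\setminus\{o\}}
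-t\sum_{y\text{ adjacent to }o}\Phi_{Q\setminus\{o,y\}}.
\]
By induction, a path with $m-1$ vertices has polynomial $(1-t^m)/(1-t)$.

The degree detects the star with one vertex. Any other star has $n$ arms with
$n=1$ or $n\ge3$. Write their lengths as $m_i-1$, where
$2\le m_1\le\dots\le m_n$, and put $m_I=\sum_{i\in I}m_i$. Taking $o$ to be
the center, we find
\begin{align*}
(1-t)^n\Phi_Q
&=(1+t)\prod_i(1-t^{m_i})-\sum_i(t-t^{m_i})\prod_{j\ne i}(1-t^{m_j})\\
&=\sum_{I\subseteq\{1,\dots,n\}}(-1)^{|I|}
  \bigl(1-|I|-(n-1-|I|)\,t\bigr)\,t^{m_I}.
\end{align*}
The empty set contributes $1-(n-1)t$, and $\{i\}$ contributes
$(n-2)t^{m_i+1}$. Any larger set containing $i$ contributes a multiple of
$t^{m_i+2}$.

In particular $\Phi_Q\equiv(1-(n-1)t)(1-t)^{-n}$ modulo $t^3$, so the
coefficient of $t^2$ in $\Phi_Q$ is $n(3-n)/2$. This determines
$n\in\{1,3,4,\dots\}$. If $n=1$, the degree determines the graph. Let $n\ge3$,
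and suppose that the sequences $(m_i)$ and $(m'_i)$ of two stars $Q$ and $Q'$
first differ at the index $j$, say $m_j<m'_j$. The terms with
$I\subseteq\{1,\dots,j-1\}$ are the same for both. Modulo $t^{m_j+2}$ all other
terms vanish, except those of $Q$ with $I=\{i\}$, $i\ge j$, and $m_i=m_j$.
There is at least one such term, and each equals $(n-2)t^{m_j+1}$. Hence
$\Phi_Q\ne\Phi_{Q'}$.
\end{proof}

\begin{thm}[Groth--\Sto]\label{thm:main}
Two finite trees with at most one branching point are strongly stably
equivalent if and only if their underlying graphs are isomorphic.
\end{thm}

\begin{proof}
The condition is sufficient by Lemma~\ref{lem:arms}, and it is necessary by
Lemmas~\ref{lem:invariant} and~\ref{lem:separate}.
\end{proof}

The strong stable equivalence for the square in \cite[\S9]{GS} also follows at
once.

\begin{cor}
The commutative square is strongly stably equivalent to every orientation of
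the Dynkin diagram $D_4$.
\end{cor}

\begin{proof}
Let $f$ be the map from $(\bullet\leftarrow\bullet\to\bullet)$ to a point.
Then $P^-_f=\square$, while $P^+_f$ is an orientation of $D_4$. Apply
Theorem~\ref{thm:flip} and Lemma~\ref{lem:arms}.
\end{proof}

\section{Abstract tilting theory for arbitrary trees}\label{sec:trees}

We close by showing that the same cofiber square gives the main result of
\cite{GStree}. As in that paper, we first adjoin an object which carries the
biproduct of the neighbors of a sink. Here a finite poset suffices for this.

\begin{prop}\label{prop:reflect}
Let $v$ be a sink of a tree $Q^+$, and let $Q^-$ be obtained by reversing all
arrows at $v$. Then $Q^+\sse Q^-$.
\end{prop}

\begin{proof}
Let $y_1,\dots,y_n$ be the neighbors of $v$. Each component of
$T=Q^+\setminus\{v\}$ contains exactly one of them. Let $C$ be the poset
generated by $T\times[1]$ and new elements $b$ and $z_{ij}$, $i\ne j$, with
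\[
(y_i,0)<b<(y_j,1)\quad\text{for all }i,j,\qquad
(y_i,0)<z_{ij}<(y_j,1)\quad\text{for }i\ne j.
\]
Let $f\colon\{v\}\to C$ have value $b$. We identify $Q^+$ with
$(T\times\{0\})\cup\{v\}\subseteq P^+_f$ and $Q^-$ with
$\{v\}\cup(T\times\{1\})\subseteq P^-_f$.

Extend diagrams on $Q^+$ by zero to $R=Q^+\cup\{z_{ij}\mid i\ne j\}$, in which
$Q^+$ is a sieve, and then take the left Kan extension to $P^+_f$. The part of
$R$ below any of the remaining objects is a disjoint union of posets with
greatest elements. For $b$ these greatest elements are the $(y_i,0)$. For
$(x,1)$ they are $(x,0)$ and the $z_{ij}$ with $y_j\le x$. By (Der4) and
(Der1), the value of the Kan extension is the coproduct of the values at these
elements. So by (F1), (F2), and (Der2), restriction to $Q^+$ is an equivalence
to $\D(Q^+)$ from the full subcategory of those $X\in\D(P_f^+)$ for which
\begin{itemize}
\item[(i)] all $X_{z_{ij}}$ vanish and all $X_{(x,0)}\to X_{(x,1)}$ are
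invertible, and
\item[(ii)] $\alpha\colon\coprod_iX_{(y_i,0)}\to X_b$ is invertible.
\end{itemize}
Dually, $\D(Q^-)$ is equivalent to the full subcategory of $\D(P^-_f)$ defined
by (i) and
\begin{itemize}
\item[(ii$'$)] $\beta\colon X_b\to\prod_jX_{(y_j,1)}$ is invertible.
\end{itemize}
Given (i), the matrix of $\beta\alpha$ is diagonal with invertible diagonal
entries. Finite coproducts in a stable derivator are biproducts
\cite[Proposition~4.7]{Gro} (the proof does not use strongness). Thus
$\beta\alpha$ is invertible, and (ii) is equivalent to (ii$'$).

These conditions involve only the restriction to $C$. Exact morphisms preserve
them, since binary coproducts are pushouts over $0$. In the proof of
Theorem~\ref{thm:flip} we have $U|_L\cong U|_H$ by (a). Hence the full
subcategory of $\E(\D)$ on which $U|_L$ satisfies (i) and (ii) restricts by
equivalences to both $\D(Q^+)$ and $\D(Q^-)$, and Lemma~\ref{lem:span}
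applies.
\end{proof}

\begin{cor}[\cite{GStree}]
Any two orientations of a finite tree are strongly stably equivalent.
\end{cor}

\begin{proof}
We use the classical argument from \cite{BGP}. Given an arrow $x\to y$,
consider the vertices on the same side of it as $y$. Reflect once at each of
them, taking larger vertices first. Each is a sink when its turn comes, so
Proposition~\ref{prop:reflect} applies. The arrows between these vertices are
reversed twice, and hence the total effect is to reverse $x\to y$ alone.
\end{proof}

\end{document}
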